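\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\Rm}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\fe}{\mathfrak e}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\aver}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\title{Photoacoustics in the Diffusive Regime\\ with Unknown Sound Speed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of the sound speed together with the diffusion and
absorption coefficients from photoacoustic measurements, in dimension
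$n\geq3$. We prove that the map from illuminations to boundary pressure
determines all three coefficients. The speed need only be measurable and
bounded above and below, and no geometric condition is imposed.

Finitely many illuminations suffice for smooth media that are known near
the boundary and satisfy an explicit open and dense condition. If the
acoustic metric has a strictly convex function without critical points,
then $2n+2$ generic illuminations give global uniqueness and H\"older
stability in an explicit time. The stability is Lipschitz when the initial
pressure is sufficiently regular across the boundary. In that case it
extends, with finitely many illuminations, to all non-trapping speeds.
Lipschitz stability fails at media that are homogeneous on an open set.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In photoacoustic tomography (PAT), tissue is lit by a short laser pulse.
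The absorbed light raises the pressure, and the resulting sound wave is
recorded at the surface. The quantities of medical interest are the optical
coefficients of the tissue. Sound is the carrier that brings them to the
detectors with good resolution.

The usual theory has two steps. One first recovers the initial pressure
from the recorded wave, which is stable when the sound speed is known and
non-trapping \cite{SU09}. One then recovers the optical coefficients from
the initial pressures of several illuminations. In the diffusive regime,
Bal and Uhlmann \cite{BU10} proved uniqueness and Lipschitz stability for
this second step; see \cite{ADFV17,BR11,BU13} for later developments. The
whole procedure rests on knowledge of the sound speed, which in practice
varies from one tissue to another and is unknown.

Recovering the speed along with the source is a long-standing problem. The
speed can be found when the source is known \cite{SU13a}. When both are
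unknown, the linearized problem for one measurement is unstable in every
scale of Sobolev spaces \cite{SU13b}. Uniqueness has been proved for radial
or constant speeds, and for pairs of speeds that are ordered or whose
squared slownesses differ by a harmonic function
\cite{FH13,KU25,KM20,LU15}. Stability estimates have been obtained under a
prescribed relation between source and speed \cite{Mo26}, or under an
inequality between the two unknown differences \cite{Ac19,MZ26}.

Changing the illumination changes the source but not the medium, so that
several illuminations might do better than one. Kirsch and Scherzer
\cite{KS12} used this for sectional illuminations. For diffuse light, Ding,
Ren and Vall\'elian \cite{DRV15} gave numerical evidence, with the
diffusion coefficient known, and left uniqueness and stability open. Further
numerical evidence is in \cite{Su25}. The difficulty is that diffuse light
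cannot be focused. The initial pressure is spread over the whole domain, is
smooth inside it, and depends on the unknown coefficients.

This paper proves uniqueness and stability with all three coefficients
unknown. Uniqueness from all illuminations holds for rough speeds, with or
without trapping. Stability holds with finitely many illuminations and a
finite recording time. The results are global: the two media being compared
need not be close, and only one of them is subject to geometric conditions.
To our knowledge, neither uniqueness nor stability was known for this
problem.

Two mechanisms are involved. For uniqueness, time reversal turns each
measurement into a standing wave that is known outside the domain. An
interior transmission problem coupling light and sound shows that the
illuminations fail to excite only a finite-dimensional space of waves, and
complex geometrical optics (CGO) solutions then identify the speed. For
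stability, we use that all initial pressures solve one elliptic equation.
This forces an overdetermined system on the time derivatives of the
pressure at $t=0$, from which the speed can be extracted with a gain of one
derivative.

Section \ref{sec:main} describes the model and states the results. Section
\ref{sec:Sch} contains the analysis, with the light equation in
Schr\"odinger form. Section \ref{sec:idad} returns to the diffusion
equation and proves the instability result.

\section{The photoacoustic model and main results}
\label{sec:main}

Let $X\subset\Rm^n$, $n\geq3$, be a bounded connected open set with smooth
boundary, and let $d(x)$ be the distance to $\pa X$. An illumination is a
real function $g\in C^\infty(\pa X)$. As in \cite{BU10}, it produces the
light intensity $u_g$ given by
\begin{equation}\label{eq:diff}
 -\nabla\cdot D\nabla u_g+\sigma_au_g=0\quad\text{in }X,\qquad
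 u_g=g\quad\text{on }\pa X .
\end{equation}
We normalize the coupling constant to one. The initial pressure is then
$f_g=\sigma_au_g$, extended by zero outside $X$, and the pressure solves
\begin{equation}\label{eq:wave}
 c^{-2}\pa_t^2p-\Delta p=0\quad\text{in }\Rm\times\Rm^n,\qquad
 p|_{t=0}=f_g,\quad \pa_tp|_{t=0}=0 .
\end{equation}

A \emph{medium} is a triple $\theta=(c,D,\sigma_a)$ with the following
properties. The speed $c$ is measurable, lies between two positive
constants, and equals $1$ outside $X$. The diffusion coefficient
$D\in W^{2,\infty}(X)$ is positive on $\bar X$. The absorption $\sigma_a$
is measurable and satisfies
\begin{equation}\label{eq:N}
 C^{-1}d^N\leq\sigma_a\leq Cd^N\quad\text{in }X,
 \qquad\text{for some }N\geq0,\ C>0.
\end{equation}
The case $N=0$ is that of \cite{BU10}; the initial pressure then jumps at
$\pa X$. Large $N$ describes absorption that fades out at the boundary.

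We write $\Sigma_T=(0,T)\times\pa X$ and denote the measurement by
$\Lambda_\theta g=p|_{\Sigma_\infty}$. This trace is defined as the time
derivative of the trace of $\int_0^tp\in C(\Rm;H^1(\Rm^n))$. We consider
the Inverse Diffusion problem with Acoustic Data:
\begin{center}
{\bf IDAD:} Find $(c,D,\sigma_a)$ from $\Lambda_\theta g$ for a given
family of illuminations $g$.
\end{center}
Our first result uses all illuminations. By linearity, the positive ones
are enough.

\begin{theorem}\label{thm:uniq}
Let $\theta$ and $\tilde\theta$ be two media such that
$\Lambda_\theta g=\Lambda_{\tilde\theta}g$ for every illumination $g$. Then
$c=\tilde c$. If in addition $D=\tilde D$ on $\pa X$, then
$\theta=\tilde\theta$.
\end{theorem}

We turn to finitely many illuminations. A medium is \emph{smooth} if
$c\in C^\infty(\Rm^n)$ and $D,\sigma_a\in C^\infty(\bar X)$. Fix a smooth
medium $\theta$, a compact set $K\subset X$, and an arbitrarily large
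number $M$. Let $k$ be the smallest integer larger than $\frac n2+8$. We
compare $\theta$ with the media in
\[
 \cM=\big\{\tilde\theta\text{ smooth}:\
 \tilde\theta=\theta\text{ outside }K,\ \
 \|\tilde\theta\|_{C^k(\bar X)}\leq M,\ \
 \tilde c,\tilde D,\tilde\sigma_a\geq M^{-1}\text{ on }K\big\},
\]
and measure the error by
\[
 \|\theta-\tilde\theta\|=\|c-\tilde c\|_{L^2(X)}+\|D-\tilde D\|_{H^1(X)}
 +\|\sigma_a-\tilde\sigma_a\|_{H^1(X)} .
\]
Let $\nabla_c^2$ be the Hessian in the acoustic metric $c^{-2}dx^2$. The
following condition is imposed on $\theta$, and not on $\tilde\theta$.

\begin{hypothesis}\label{hyp}
The trace-free part of $\nabla_c^2(\sigma_a^2/D)$ has no zero in $K$.
\end{hypothesis}

For any smooth $c$ and $D$, this holds for an open and dense set of
$\sigma_a$; see section \ref{sec:illum}. For a tuple $g=(g_1,\dots,g_J)$,
the vector of measurements is again denoted by $\Lambda_\theta g$.

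\begin{theorem}\label{thm:convex}
Let $\theta$ be smooth and satisfy Hypothesis \ref{hyp}. Suppose that
$\vt\in C^\infty(\bar X)$ and $T>0$ satisfy
\begin{equation}\label{eq:convex}
 \nabla\vt\neq0\ \text{ and }\ \nabla_c^2\vt>2c^{-2}dx^2\ \text{ on }\bar X,
 \qquad T^2>\max\vt-\min\vt .
\end{equation}
Then there is an open and dense set of $g\in(C^\infty(\pa X))^{2n+2}$,
independent of $M$, for which the following hold.

{\rm(i)} There are $\alpha>0$ and an integer $k'$ such that
\begin{equation}\label{eq:holder}
 \|\theta-\tilde\theta\|\leq
 C\|\Lambda_\theta g-\Lambda_{\tilde\theta}g\|^\alpha_{L^2(\Sigma_T)},
 \qquad\tilde\theta\in\cM,
\end{equation}
with $C$ uniform on subsets of $\cM$ that are bounded in $C^{k'}(\bar X)$.
In particular, the data on $\Sigma_T$ determine $\theta$ among all smooth
media that agree with it outside $K$.

{\rm(ii)} If $N\geq k$, there is a constant $C$ such that
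\begin{equation}\label{eq:lip}
 \|\theta-\tilde\theta\|\leq
 C\|\Lambda_\theta g-\Lambda_{\tilde\theta}g\|_{H^5(\Sigma_T)}
 \qquad\text{for all }\tilde\theta\in\cM .
\end{equation}
\end{theorem}

In three dimensions this uses eight illuminations, which may be taken
positive. Convexity conditions of this kind are also used to recover the
speed from a \emph{known} source \cite{SU13a}. If we allow more
illuminations and more time, convexity can be dropped. Call $c$
\emph{non-trapping} if all unit speed geodesics of $c^{-2}dx^2$ issued from
$\bar X$ stay outside $\bar X$ after some fixed time. This is the standard
condition for stable recovery of the source with a \emph{known} speed.

\begin{theorem}\label{thm:nontrap}
Let $\theta$ be smooth and satisfy Hypothesis \ref{hyp}, with $N\geq k$ and
$c$ non-trapping. Let $g_1,g_2,\dots$ be any sequence with dense span in
$C^\infty(\pa X)$. Then there are finite $J$, $T$ and $C$ such that
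\eqref{eq:lip} holds for $g=(g_1,\dots,g_J)$.
\end{theorem}

The sequence may thus be chosen before anything is known about the medium.
Some condition like Hypothesis \ref{hyp} is needed for \eqref{eq:lip}, as
the case $s=5$ of our last result shows.

\begin{theorem}\label{thm:instab}
Let $\theta$ be smooth and constant on an open ball $B_0\subset K$. Let
$s\geq1$ be an integer with $N>s+3+\frac n2$. Then there are smooth media
$\theta_\nu\to\theta$ in $C^\infty$, equal to $\theta$ outside $B_0$ and
with $c_\nu\neq c$, such that for every illumination $g$ and every
$T<\infty$,
\[
 \|\Lambda_\theta g-\Lambda_{\theta_\nu}g\|_{H^s(\Sigma_T)}
 =o\big(\|c-c_\nu\|_{L^2(X)}\big)\qquad\text{as }\nu\to\infty .
\]
\end{theorem}

Heterogeneity of the medium is therefore what makes the problem Lipschitz
stable. We do not claim that Hypothesis \ref{hyp} is the weakest possible
condition. The numbers $J$ and $T$ in Theorem \ref{thm:nontrap} come from a
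compactness argument and are not explicit. Our results say nothing about
$n=2$, or about a single measurement with an arbitrary source.

\section{Inverse Schr\"odinger with Acoustic Data}
\label{sec:Sch}

Following \cite{BU10}, we apply the Liouville transform and set
\[
 v_g=\sqrt D\,u_g,\qquad \mu=\frac{\sigma_a}{\sqrt D},\qquad
 q=-\frac{\Delta\sqrt D}{\sqrt D}-\frac{\sigma_a}D .
\]
Then $(\Delta+q)v_g=0$ and $f_g=\mu v_g$ in $X$. The Dirichlet problem for
$\Delta+q$ is uniquely solvable, because \eqref{eq:diff} is. The inverse
Schr\"odinger problem with acoustic data (ISAD) asks for $(c,\mu,q)$.

Quantities attached to $\tilde\theta$ carry a tilde, and we write
\[
 \kappa=c^{-2},\qquad m=\kappa-\tilde\kappa,\qquad A=c^2\Delta,\qquad
 P=\kappa\pa_t^2-\Delta .
\]
The operator $-A$ is self-adjoint and non-negative on
$L^2(\Rm^n,\kappa\,dx)$, with domain $H^2(\Rm^n)$, and
$p=\cos(t\sqrt{-A})f_g$.

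We shall use the Carleman estimate with two parameters for the Laplacian.
Let $\Omega$ be a bounded open set, and let $\vt$ be smooth and without
critical points near $\bar\Omega$. Set
\[
 \vp=e^{\lambda\vt},\qquad\omega=\tau\lambda\vp,\qquad
 \|y\|_{\pm\tau}=\|e^{\pm\tau\vp}y\|_{L^2(\Omega)} .
\]
There are $C$ and $\lambda_0$ such that for $\lambda\geq\lambda_0$,
$\tau\geq\tau_0(\lambda)$, $-1\leq s\leq0$ and $y\in H_0^2(\Omega)$,
\begin{equation}\label{eq:carl}
 \lambda\big(\|\omega^{s+\frac32}y\|_\tau^2
 +\|\omega^{s+\frac12}\nabla y\|_\tau^2\big)
 \leq C\|\omega^s\Delta y\|_\tau^2 .
\end{equation}
For $s=0$, see \cite{FI96,LeR15}. The general case follows by applying that
one to $\omega^sy$ and absorbing the commutator for $\tau$ large. It will
matter that $C$ does not depend on $\lambda$. We always take $\tau$ so
large that $\omega\geq\lambda\geq1$.

\subsection{Standing waves and uniqueness result}
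\label{sec:uniq}

For $z\notin[0,\infty)$, let $R(z)=(-\Delta-z\kappa)^{-1}$, so that
$R(z)\kappa=(-A-z)^{-1}$. Functions on $X$ are extended by zero. We recall
the limiting absorption principle. As an operator from $L^2(X)$ to
$H^2_{\rm loc}(\Rm^n)$, the resolvent $R(z)$ extends continuously to
$(0,\infty)$ from either side, and the two limits satisfy the outgoing and
the incoming radiation condition. For bounded $\kappa$, this follows from
the Lippmann--Schwinger equation, Rellich's lemma and unique continuation;
see \cite[Chapter 8]{CK}. We define
\[
 S_z=R(z+i0)-R(z-i0)\quad(z>0),\qquad S=S_1 .
\]
The standing wave $Sh$ solves $(\Delta+\kappa)Sh=0$ in all of $\Rm^n$.
Since $R(z)$ is symmetric for the bilinear pairing, we have
$\int h'Sh=\int h\,Sh'$. Fix an open ball $B\supset\bar X$.

\begin{proposition}\label{prop:key}
Let $\theta$ be a medium, let $\kappa'\in L^\infty(\Rm^n)$, and let $m$ be
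any function supported in $\bar X$. Assume either that $m\in L^\infty$, or
that $m\in L^2$ and $\kappa,\kappa'$ are smooth. Suppose that for each $g$
in a set with dense span in $C^\infty(\pa X)$ there is
$W_g\in H^2(\Rm^n)$, supported in $\bar X$, such that
\[
 (\Delta+\kappa')W_g=m\,S(\kappa f_g).
\]
Then $m=0$.
\end{proposition}

The proposition rests on two lemmas, whose proofs are given after its own.

\begin{lemma}\label{lem:finite}
For every medium, the following space has finite dimension:
\[
 \mathcal N=\Big\{\phi\in H^2(X):\ (\Delta+\kappa)\phi=0,\ \
 \int_X\kappa f_g\phi=0\text{ for all }g\Big\}.
\]
\end{lemma}

\begin{lemma}\label{lem:rank}
Let $m,\kappa,\kappa'$ have the regularity stated in Proposition
\ref{prop:key}. Let $V$ and $V'$ be the kernels of $\Delta+\kappa$ and
$\Delta+\kappa'$ in $H^2(B)$. If the form $\int m\phi\phi'$ has finite rank
on $V\times V'$, then $m=0$.
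\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:key}]
For $\phi'\in V'$, Green's formula and the symmetry of $S$ give
\[
 0=\int m\phi'\,S(\kappa f_g)=\int\kappa f_g\,S(m\phi') .
\]
By density this holds for every $g$, so that
$S(m\phi')|_X\in\mathcal N$. By Lemma \ref{lem:finite}, $S(m\phi')$
vanishes in $X$ for all $\phi'$ in a subspace of $V'$ of finite
codimension.

Take such a $\phi'$. By unique continuation, $S(m\phi')=0$ in $\Rm^n$.
Hence $y=R(1+i0)(m\phi')$ is both outgoing and incoming, and by Rellich's
lemma it has compact support in $B$. For all $\phi\in V$ we obtain
$\int m\phi\phi'=-\int\phi\,(\Delta+\kappa)y=0$. The form thus has finite
rank, and Lemma \ref{lem:rank} applies.
\end{proof}

Lemma \ref{lem:finite} concerns an interior transmission problem with the
degenerate weight $\mu$. As in \cite{SS12}, such a weight is handled by a
Hardy inequality.

\begin{proof}[Proof of Lemma \ref{lem:finite}]
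Given $\phi\in\mathcal N$, let $y\in H^2(X)\cap H_0^1(X)$ solve
$(\Delta+q)y=\kappa\mu\phi$. Green's formula gives
$\int_{\pa X}\sqrt D\,g\,\pa_ny=\int_X\kappa f_g\phi=0$ for all $g$, where
$\pa_n$ is the normal derivative. Hence $y\in H_0^2(X)$, and therefore
\[
 \int_X\kappa\mu|\phi|^2=\int_Xy\,(\Delta+q)\bar\phi
 =\int_X(q-\kappa)y\bar\phi .
\]
With \eqref{eq:N} and elliptic regularity, this yields
\begin{equation}\label{eq:itp}
 \|y\|_{H^2}\leq C\|d^{N/2}\phi\|_{L^2},\qquad
 \|d^{N/2}\phi\|_{L^2}\leq C\|d^{-N/2}y\|_{L^2}.
\end{equation}
We claim that $\|d^{N/2}\phi\|_{L^2}\leq C\|y\|_{L^2}$. For $N=0$ this is
\eqref{eq:itp}.

For $N>0$, use \eqref{eq:carl} in a thin collar of $\pa X$ inside $X$, with
$\vt=-d$, $s=0$ and $\lambda$ fixed. Let $\chi$ be a cutoff equal to $1$
near $\pa X$ and to $0$ near the inner edge of the collar. After absorbing
$q$, we have for large $\tau$
\[
 \tau^3\int e^{-2\tau(1-\vp)}|\chi y|^2
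 \leq C\int e^{-2\tau(1-\vp)}|(\Delta+q)(\chi y)|^2 .
\]
Multiply by $\tau^{N-1}$ and integrate over all large $\tau$. Since $1-\vp$
is comparable to $d$, we find
\[
 \int_Xd^{-N-3}|y|^2\leq C\int_Xd^N|\phi|^2+C\|y\|_{H^1}^2
 \leq C\int_Xd^N|\phi|^2 .
\]
Now $d^{-N}\leq\eps^3d^{-N-3}+\eps^{-N}$. Inserting this in the second
inequality of \eqref{eq:itp} and taking $\eps$ small proves the claim.

Thus $\|y\|_{H^2}\leq C\|y\|_{L^2}$ on the range of the injective map
$\phi\mapsto y$. This range has finite dimension, because $H^2(X)$ embeds
compactly in $L^2(X)$.
\end{proof}

Lemma \ref{lem:rank} is a finite rank theorem of the kind surveyed in
\cite{Ro09}. For bounded $m$ it appears in \cite{Rand26}, in terms of
Dirichlet-to-Neumann maps. We include the short proof.

\begin{proof}[Proof of Lemma \ref{lem:rank}]
For $\rho\in\mathbb C^n$ with $\rho\cdot\rho=0$ and $|\rho|$ large, both
$V$ and $V'$ contain CGO solutions $e^{\rho\cdot x}(1+\psi_\rho)$. The
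remainder is $O(|\rho|^{-1})$ in $L^2(B)$ \cite{SyU87}, and in
$L^\infty(B)$ when the coefficient is smooth
\cite[Proposition 3.3]{BU10}. Take orthonormal vectors
$\xi_1,\xi_2,\xi_3$, and for real $a$ set
\[
 \rho^\pm(a)=ia\xi_1\pm\big(\tau\xi_2+i\sqrt{\tau^2-a^2}\,\xi_3\big).
\]
On the solutions attached to $\rho^+(a)$ and $\rho^-(a')$, the form tends
to $\hat m((a+a')\xi_1)$ as $\tau\to\infty$, where
$\hat m(\xi)=\int me^{i\xi\cdot x}$. If $r$ is the rank of the form, it
follows that
\[
 \det\big[\hat m\big((a+jL-lL)\xi_1\big)\big]_{0\leq j,l\leq r}=0
 \qquad\text{for all }a,L\in\Rm .
\]
As $L\to\infty$, the off-diagonal entries tend to zero by the
Riemann--Lebesgue lemma. Hence $\hat m(a\xi_1)^{r+1}=0$ for all $a$ and
$\xi_1$.
\end{proof}

We can now prove uniqueness for ISAD.

\begin{theorem}\label{thm:uniqS}
Let $\theta$ and $\tilde\theta$ be media with
$\Lambda_\theta=\Lambda_{\tilde\theta}$. Then $c=\tilde c$, and
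$f_g=\tilde f_g$ for all $g$. If $D=\tilde D$ on $\pa X$, then also
$(\mu,q)=(\tilde\mu,\tilde q)$.
\end{theorem}

\begin{proof}
The Laplace transform of $p$ at $s>0$ is $sR(-s^2)\kappa f_g$. For $z<0$,
the function
\[
 R(z)\kappa f_g-\tilde R(z)\tilde\kappa\tilde f_g\in H^2(\Rm^n)
\]
therefore vanishes on $\pa X$. It is annihilated by $\Delta+z$ outside
$\bar X$, so it vanishes there. By analyticity, the same is true for all
$z\notin[0,\infty)$. Consequently,
\begin{equation}\label{eq:Seq}
 S_z(\kappa f_g)=\tilde S_z(\tilde\kappa\tilde f_g)
 \quad\text{outside }\bar X,\qquad z>0 .
\end{equation}
Proposition \ref{prop:key} applies with $\kappa'=\tilde\kappa$ and
$W_g=\tilde S(\tilde\kappa\tilde f_g)-S(\kappa f_g)$. It gives
$c=\tilde c$.

By \eqref{eq:Seq} and unique continuation,
$S_z(\kappa(f_g-\tilde f_g))=0$ in $\Rm^n$ for all $z>0$. By Stone's
formula, the spectral measure of $f_g-\tilde f_g$ for $-A$ is carried by
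$\{0\}$. Since $A$ is injective, $f_g=\tilde f_g$.

The last step uses quotients of internal data, as in \cite{ADFV17,BR11}.
Let $v$ and $\tilde v$ correspond to the illumination $1$. They belong to
$C^1(\bar X)$ and are positive by the maximum principle for
\eqref{eq:diff}. For a non-constant $g$, the function
$h=v_g/v=\tilde v_g/\tilde v$ satisfies
$\nabla\cdot v^2\nabla h=\nabla\cdot\tilde v^2\nabla h=0$. Thus
$a=\tilde v^2/v^2-1$ satisfies $\nabla a\cdot\nabla h=0$, so that
$\nabla\cdot a^2v^2\nabla h=0$. Since $a=0$ on $\pa X$, multiplying by $h$
gives $\int_Xa^2v^2|\nabla h|^2=0$. By unique continuation, $h$ is not
constant on any open set. Hence $a=0$ and $v=\tilde v$. This gives
$q=\tilde q$, and $\mu=\tilde\mu$ because $\mu v=\tilde\mu\tilde v$.
\end{proof}

The proof that $c=\tilde c$ uses nothing about $\mu$ except that it is
comparable to $d^N$. It remains valid if $f_g$ contains an unknown
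Gr\"uneisen factor that is bounded above and below.

\subsection{Construction of the illuminations}
\label{sec:illum}

From now on $\theta$ is smooth. Let $Q$ be the trace-free part of the
symmetric matrix
\[
 \tfrac12\big(\pa_i(c^2\pa_j\mu^2)+\pa_j(c^2\pa_i\mu^2)\big).
\]
The field $c^2\nabla\mu^2$ is the gradient of $\mu^2=\sigma_a^2/D$ in the
acoustic metric, and a Hessian is half the Lie derivative of the metric
along the gradient. Hence $c^{-2}Q$ is the trace-free part of
$\nabla_c^2\mu^2$, and Hypothesis \ref{hyp} says that $Q\neq0$ on $K$.

This condition is open. To see that it is dense, change $\sigma_a$ so that
$\mu^2$ becomes $\mu^2+\chi\pi$. Here $\chi\in C_0^\infty(X)$ equals $1$
near $K$, and $\pi$ is a small polynomial of degree at most two. For $x$
near $K$, the map $\pi\mapsto Q(x)$ is an affine surjection onto a space of
dimension $\frac12n(n+1)-1>n$. By Sard's theorem, $Q$ has no zero in $K$
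for almost every $\pi$.

For $g=(g_1,\dots,g_J)$, let $F=(f_{g_1},\dots,f_{g_J})$. We call $g$
\emph{complete} if the $n+2$ vectors
\begin{equation}\label{eq:complete}
 F,\quad\pa_1F,\ \dots,\ \pa_nF,\quad Q_{ij}\pa_{ij}F\ \in\Rm^J
\end{equation}
are linearly independent at every point of $K$. Repeated indices are
summed. Complete tuples are obtained by combining a Runge argument with a
dimension count, an idea taken from \cite{AC22,BU13}.

\begin{lemma}\label{lem:complete}
Assume Hypothesis \ref{hyp}. If $g_1,g_2,\dots$ has dense span, then
$(g_1,\dots,g_J)$ is complete for $J$ large. The complete $(2n+2)$-tuples
form an open and dense set.
\end{lemma}

\begin{proof}
Fix $x_0\in K$, and suppose that the vectors
$(f_g,\nabla f_g,Q_{ij}\pa_{ij}f_g)(x_0)$, $g\in C^\infty(\pa X)$, do not
span $\Rm^{n+2}$. Since $\mu(x_0)>0$ and $Q(x_0)\neq0$, there is a
distribution $\Theta\neq0$, supported at $x_0$, that annihilates every
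$v_g$. It has order at most two, and its second order part is a multiple of
$Q_{ij}(x_0)\pa_{ij}\delta_{x_0}$.

Solve $(\Delta+q)y=\Theta$ with $y=0$ on $\pa X$. Green's formula shows
that $\pa_ny=0$. By unique continuation $y$ is supported at $x_0$, so that
$y=\pi(\pa)\delta_{x_0}$ for a polynomial $\pi\neq0$. Comparing orders, we
see that $\pi$ is constant. The second order part of $\Theta$ is then a
non-zero multiple of $\Delta\delta_{x_0}$. This is impossible since $Q$ is
trace-free. The first assertion follows by density and the compactness of
$K$.

Completeness is an open condition. To prove density, let $G$ be the span of
one complete tuple, and let $g$ be any $(2n+2)$-tuple. Send
$(x,g')\in X\times G^{2n+2}$ to the $(n+2)\times(2n+2)$ matrix
\eqref{eq:complete} of $g+g'$ at $x$. For $x$ near $K$ this map is a
submersion. The matrices of rank less than $n+2$ form a finite union of
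manifolds of codimension at least $n+1$. By Sard's theorem, $g+g'$ is
complete for almost every $g'$.
\end{proof}

\subsection{Time derivatives of the pressure and stability of the
coefficients}
\label{sec:struct}

Fix a complete tuple $g$ and an open set $U$, with $K\subset U\Subset X$,
such that the vectors \eqref{eq:complete} are independent on $\bar U$. For
$\tilde\theta\in\cM$, define in $X$
\[
 F_r=A^rF,\qquad E_r=A^rF-\tilde A^r\tilde F .
\]
These are the values of $\pa_t^{2r}p$ and $\pa_t^{2r}(p-\tilde p)$ at
$t=0$. Since $\Delta F_r=\kappa F_{r+1}$, we have
\begin{equation}\label{eq:Er}
 \Delta E_r=mF_{r+1}+\tilde\kappa E_{r+1}.
\end{equation}
For a triple $e=(e_0,e_1,e_2)$ of $\Rm^J$-valued functions, let
\[
 \aver e=|e_0|+|\nabla e_0|+|e_1|+|\nabla e_1|+|e_2| .
\]
We set $E=(E_0,E_1,E_2)$ and $\fe=1_U\aver E$. The error for ISAD is
\[
 \cE=\|m\|_{L^2(X)}+\|\mu-\tilde\mu\|_{H^1(X)}+\|q-\tilde q\|_{H^{-1}(X)} .
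\]

Equation \eqref{eq:Er} relates $m$ to two derivatives of $E_r$. The point
of this section is that the light equation reduces two to one. All
constants are uniform in $\tilde\theta\in\cM$.

\begin{proposition}\label{prop:struct}
We have
\begin{equation}\label{eq:cE}
 \cE\leq C\big(\|m\|_{L^2}+\|\fe\|_{L^2}\big).
\end{equation}
Let $\Omega\supset X$ and $\vt$ be as in \eqref{eq:carl}. For each
sufficiently large $\lambda$, there are $C$ and $\tau_1$ such that for all
$\tau\geq\tau_1$, $e_0,e_1\in H_0^2(\Omega)$ and $e_2\in L^2(\Omega)$,
\begin{equation}\label{eq:struct}
 \tau^{-\frac12}\|m\|_\tau+\|\fe\|_\tau
 \leq C\big(\|e_2\|_\tau+\|\varrho\|_\tau\big),
\end{equation}
where
\[
 \varrho=1_U\aver{e-E}
 +\sum_{r=0,1}|\Delta e_r-mF_{r+1}-\tilde\kappa e_{r+1}| .
\]
\end{proposition}

If $N\geq k$, then $F$ and $\tilde F$ belong to $H^k(\Rm^n)$, and we may
take $e=E$, with $\varrho=0$. Choosing $\vt=x_1$ and fixing $\tau$, we
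obtain with no condition on the geometry of $c$ that
\begin{equation}\label{eq:E2}
 \cE\leq C\|E_2\|_{L^2(X)}\qquad\text{when }N\geq k .
\end{equation}

We again state two lemmas and defer their proofs. The first is the heart of
the stability theory. The second is a Carleman estimate with right-hand
side in $H^{-1}$, of the type due to Imanuvilov and Puel \cite{IP03}.

\begin{lemma}\label{lem:point}
Estimate \eqref{eq:cE} holds. Moreover, there are smooth vector-valued
functions $\Xi,R_0,R_1$, supported in $U$, such that
\begin{equation}\label{eq:Xi}
 \Delta\Xi=\nabla\cdot R_1+R_0,\qquad
 |R_1|\leq C\fe,\qquad |R_0|\leq C(\fe+|m|),
\end{equation}
and such that, pointwise,
\begin{equation}\label{eq:mpoint}
 |m|\leq C(\fe+|\nabla\Xi|).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:weak}
Let $\Xi,R_0,R_1$ be smooth and supported in $U$, with
$\Delta\Xi=\nabla\cdot R_1+R_0$. Then, for $\lambda$ and $\tau$ as in
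\eqref{eq:carl} and with $C$ independent of both,
\[
 \lambda\|\omega^{-\frac12}\nabla\Xi\|_\tau^2
 \leq C\big(\|R_1\|_\tau^2+\|\omega^{-1}R_0\|_\tau^2\big).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:struct}]
Until the last line, constants do not depend on $\lambda$. Let
$I=\|\omega^{-1/2}m\|_\tau^2$. The two lemmas and $\omega\geq\lambda$ give
$I\leq C\lambda^{-1}(\|\fe\|_\tau^2+I)$. For $\lambda$ large, it follows
that
\begin{equation}\label{eq:I}
 I\leq\|\fe\|_\tau^2 .
\end{equation}
Next, apply \eqref{eq:carl} with $s=-\frac12$ to $e_0$ and $e_1$. Since
$|\Delta e_r|\leq C(|m|+\aver e+\varrho)$, we get
\[
 \|\aver e\|_\tau^2\leq
 \frac C\lambda\big(I+\|\aver e\|_\tau^2+\|\varrho\|_\tau^2\big)
 +C\|e_2\|_\tau^2 .
\]
Use \eqref{eq:I} and $\fe\leq\aver e+\varrho$, and take $\lambda$ large.
This gives $I+\|\fe\|_\tau^2\leq C(\|e_2\|_\tau^2+\|\varrho\|_\tau^2)$.
Once $\lambda$ is fixed we have $\omega\leq C\tau$, and \eqref{eq:struct}
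follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:point}]
We work in $U$ and write $\delta a=a-\tilde a$ for any quantity $a$. The
symbol $O(\cdot)$ denotes a pointwise bound.

\emph{Step 1: the light equation.} Set
\[
 b=\log\mu^2,\qquad\beta=c^2\nabla b,\qquad
 \gamma=c^2\big(\tfrac12\Delta b-\tfrac14|\nabla b|^2-q\big).
\]
The equation $(\Delta+q)(F/\mu)=0$ reads
\begin{equation}\label{eq:F1}
 F_1=\beta\cdot\nabla F+\gamma F .
\end{equation}
Subtracting the same equation for $\tilde\theta$ gives
\begin{equation}\label{eq:E1}
 E_1=\tilde\beta\cdot\nabla E_0+\tilde\gamma E_0
 +\delta\beta\cdot\nabla F+\delta\gamma\,F .
\end{equation}
The functions $\tilde\kappa,\tilde b,\tilde\beta,\tilde\gamma$ and $E_0$
are bounded in $C^2(\bar U)$, uniformly on $\cM$.

Choose smooth maps $\ell_0,\ell_1,\dots,\ell_n,\ell:\bar U\to\Rm^J$ that
are dual to the vectors \eqref{eq:complete}, in that order. Pairing
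\eqref{eq:E1} with $\ell_0,\dots,\ell_n$ shows that
\begin{equation}\label{eq:dbeta}
 \delta\gamma=O(\fe),\qquad
 \delta\beta_j=\ell_j\cdot\big(E_1-\tilde\gamma E_0
 -\tilde\beta\cdot\nabla E_0\big)=O(\fe).
\end{equation}
The definitions of $\beta$ and $\gamma$ also give
\begin{equation}\label{eq:db}
 \nabla\delta b=m\beta+\tilde\kappa\,\delta\beta,\qquad
 \delta q=\tfrac12\Delta\delta b
 -\tfrac14\nabla(b+\tilde b)\cdot\nabla\delta b
 -m\gamma-\tilde\kappa\,\delta\gamma .
\end{equation}
Since $\delta b$ and $\delta q$ are supported in $K$, these identities and
Poincar\'e's inequality prove \eqref{eq:cE}.

\emph{Step 2: the function $\Xi$.} Call a function \emph{negligible} if it
has the form $\nabla\cdot O(\fe)+O(\fe+|m|)$. Multiplication by a fixed
smooth function preserves this class. Define
\[
 a=\ell\cdot E_0,\qquad G_{il}=\beta_l\pa_iE_0-\beta_i\pa_lE_0 .
\]
Both $\nabla a$ and $G$ are $O(\fe)$. We show that their Laplacians are
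negligible.

By \eqref{eq:F1} we have $\ell\cdot F_1=0$. Hence \eqref{eq:Er} gives
$\Delta a=O(\fe)$, and $\Delta\nabla a$ is negligible. Second derivatives
of $E_0$ are negligible. By \eqref{eq:Er}, $\Delta G_{il}$ therefore equals
\[
 \big(\pa_i(m\beta_l)-\pa_l(m\beta_i)\big)F_1
\]
up to a negligible term. By \eqref{eq:db}, the curl of $m\beta$ is the curl
of $-\tilde\kappa\,\delta\beta=O(\fe)$. So $\Delta G$ is negligible as
well.

Let $\chi\in C_0^\infty(U)$ equal $1$ near $K$, and set
$\Xi=\chi\,(\nabla a,G)$. Then \eqref{eq:Xi} follows from the identity
$\Delta(\chi y)=\chi\Delta y+2\nabla\cdot(y\nabla\chi)-y\Delta\chi$.

\emph{Step 3: the gradient of $\delta\beta$.} It is enough to prove
\eqref{eq:mpoint} on $K$. There, we write $\equiv$ for equality up to
$O(\fe+|\nabla\Xi|)$. Expanding $\pa_{ij}a$ and $\pa_lG_{il}$, we find
\begin{equation}\label{eq:second}
 \ell\cdot\pa_{ij}E_0\equiv0,\qquad
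 \beta_l\pa_{il}E_0\equiv\beta_i\Delta E_0\equiv m\beta_iF_1 .
\end{equation}
Differentiate the formula for $\delta\beta_j$ in \eqref{eq:dbeta}. In the
term containing $\pa_{il}E_0$ we may replace $\tilde\beta$ by $\beta$,
because $\delta\beta=O(\fe)$ and $\pa_{il}E_0$ is bounded. Since
$\ell_j\cdot F_1=\beta_j$, we obtain
\begin{equation}\label{eq:gradbeta}
 \pa_i\delta\beta_j\equiv-\ell_j\cdot\beta_l\pa_{il}E_0
 \equiv-m\beta_i\beta_j .
\end{equation}

\emph{Step 4: extraction of $m$.} Let $Z_{ij}=\ell\cdot\pa_{ij}F$. This
matrix is symmetric, its trace is $\kappa\,\ell\cdot F_1=0$, and
$Q_{ij}Z_{ij}=1$. Apply $\ell\cdot\Delta$ to each term of \eqref{eq:E1}.
Using \eqref{eq:Er}, \eqref{eq:second}, and the fact that $\ell$
annihilates $F$, $\nabla F$ and $F_1$, we get
\begin{align*}
 \ell\cdot\Delta E_1&\equiv m\,\ell\cdot F_2, &
 \ell\cdot\Delta(\tilde\beta\cdot\nabla E_0)
   &\equiv m\,\ell\cdot(\beta\cdot\nabla F_1),\\
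 \ell\cdot\Delta(\tilde\gamma E_0+\delta\gamma\,F)&\equiv0, &
 \ell\cdot\Delta(\delta\beta\cdot\nabla F)
   &\equiv2Z_{ij}\pa_i\delta\beta_j .
\end{align*}
In the upper right relation, $\nabla m$ is multiplied by
$\ell\cdot F_1=0$, and we used $m\,\delta\beta=O(\fe)$. With
\eqref{eq:gradbeta}, these relations give
\[
 m\,\ell\cdot(F_2-\beta\cdot\nabla F_1)\equiv-2m\beta_i\beta_jZ_{ij}.
\]
Applying $\ell\cdot\Delta$ to \eqref{eq:F1} instead gives the exact
identity
\[
 \ell\cdot(F_2-\beta\cdot\nabla F_1)=2c^2Z_{ij}\pa_i\beta_j .
\]
Therefore $m(c^2\pa_i\beta_j+\beta_i\beta_j)Z_{ij}\equiv0$. Finally,
$\mu^2\beta=c^2\nabla\mu^2$, so that
\[
 (c^2\pa_i\beta_j+\beta_i\beta_j)Z_{ij}
 =\frac{c^2}{\mu^2}\,\pa_i(c^2\pa_j\mu^2)Z_{ij}
 =\frac{c^2}{\mu^2}\,Q_{ij}Z_{ij}=\frac{c^2}{\mu^2}.
\]
Hence $m\equiv0$, which is \eqref{eq:mpoint}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weak}]
We may assume that $\Xi$ is real and scalar. Set
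$H=\|\omega^{1/2}\Xi\|_\tau$ and $Y=\|R_1\|_\tau+\|\omega^{-1}R_0\|_\tau$.
By \eqref{eq:carl} with $s=-1$,
\[
 \Big|\int e^{2\tau\vp}\omega\,\Xi\,y\Big|
 \leq C\lambda^{-\frac12}H\,\|\omega^{-1}\Delta y\|_\tau,
 \qquad y\in C_0^\infty(\Omega).
\]
The Hahn--Banach theorem provides a function $\psi$ with
\[
 \Delta\psi=e^{2\tau\vp}\omega\,\Xi\ \text{ in }\Omega,\qquad
 \|\omega\psi\|_{-\tau}\leq C\lambda^{-\frac12}H .
\]
Let $\chi\in C_0^\infty(\Omega)$ equal $1$ on $U$. Multiply this equation
by $\chi^2e^{-2\tau\vp}\psi$ and integrate by parts. Since
$|\tau\nabla\vp|\leq C\omega$ and $\omega\geq\lambda$, we obtain
\[
 \|\chi\nabla\psi\|_{-\tau}^2\leq C\|\omega\psi\|_{-\tau}^2
 +C\|\omega\psi\|_{-\tau}\|\Xi\|_\tau\leq C\lambda^{-1}H^2 .
\]
Consequently,
\[
 H^2=\int\Xi\,\Delta\psi=\int(R_0\psi-R_1\cdot\nabla\psi)
 \leq C\lambda^{-\frac12}HY,
\]
so that $H^2\leq C\lambda^{-1}Y^2$. Now multiply the equation for $\Xi$ by
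$e^{2\tau\vp}\omega^{-1}\Xi$ and integrate by parts. As
$|\nabla(e^{2\tau\vp}\omega^{-1})|\leq Ce^{2\tau\vp}$, this gives
\[
 \|\omega^{-\frac12}\nabla\Xi\|_\tau^2\leq
 C\big(H^2+\|\omega^{-\frac12}R_1\|_\tau^2
 +\|\omega^{-\frac32}R_0\|_\tau^2\big)\leq C\lambda^{-1}Y^2 .\qedhere
\]
\end{proof}

\subsection{ISAD with $2n+2$ illuminations}
\label{sec:convex}

The difference $w=p-\tilde p$ is even in $t$ and solves
\begin{equation}\label{eq:w}
 Pw=-m\,\pa_t^2\tilde p .
\end{equation}
We collect three facts about the wave equation.

First, for $j\leq k$, the norm $\|(1-\tilde A)^{j/2}\cdot\|_{L^2}$ is
equivalent to the $H^j$ norm, uniformly on $\cM$. Hence
\begin{equation}\label{eq:reg}
 \|\pa_t^j\tilde p(t)\|_{H^{k-j}(\Rm^n)}
 \leq C\|(1-\tilde A)^{k/2}\tilde p(0)\|_{L^2},\qquad 0\leq j\leq k .
\end{equation}
In particular, if $N\geq k$, then $\tilde p$ is bounded in
$C^8(\Rm^{1+n})$, uniformly on $\cM$.

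Second, outside $X$ the function $w$ solves the free wave equation with
zero initial data. For such a solution, Dirichlet data in $L^2(\Sigma_T)$
control the norm in $C([0,T];L^2)$. Dirichlet data in $H^1(\Sigma_T)$ that
vanish at $t=0$ control the norm in $C([0,T];H^1)$ \cite{LLT86}.

Third, assume \eqref{eq:convex}. Extend $\vt$ to a slightly larger open set
$\Omega\supset\bar X$, on whose closure \eqref{eq:convex} still holds. The
function $\vt-t^2$ has no critical points and is strictly convex along the
null geodesics of $-dt^2+c^{-2}dx^2$. Its level sets are thus strongly
pseudoconvex for $P$. Let $\Phi=e^{\lambda(\vt-t^2)}$. For each large
$\lambda$, all large $\tau$, and $y\in H_0^2((-T,T)\times\Omega)$, we have
\cite[Chapter VIII]{Ho63}
\[
 \iint e^{2\tau\Phi}\big(\tau|\nabla_{t,x}y|^2+\tau^3|y|^2\big)
 \leq C\iint e^{2\tau\Phi}|Py|^2 .
\]
Integrate the time derivative of
$\int_\Omega e^{2\tau\Phi}(\kappa|\pa_ty|^2+|\nabla y|^2+\tau^2|y|^2)$ over
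$(-T,0)$. The result is bounded by a constant times the sum of the two
sides above. Since $\Phi=\vp$ at $t=0$, we deduce
\begin{equation}\label{eq:hyp}
 \tau\|y(0)\|_\tau+\|\nabla y(0)\|_\tau\leq C\|e^{\tau\Phi}Py\|_{L^2}.
\end{equation}

The next proof follows the Bukhgeim--Klibanov method \cite{BK81,IY01}. That
method normally requires a known initial state, and Proposition
\ref{prop:struct} takes the place of this knowledge. Fourth time
derivatives are also used in \cite{MZ26}, under an assumed inequality
between the unknown differences.

\begin{theorem}\label{thm:convexS}
Assume \eqref{eq:convex}, and let $g$ be complete. Then
\eqref{eq:holder} holds with $\cE$ in place of $\|\theta-\tilde\theta\|$.
If $N\geq k$, so does \eqref{eq:lip}.
\end{theorem}

\begin{proof}
Fix $\lambda$ so large that \eqref{eq:struct} and \eqref{eq:hyp} both hold.
Let $\vp_-$ and $\vp_+$ be the minimum and maximum of $\vp$ on
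$\bar\Omega$. Choose $\zeta\in C_0^\infty(\Omega)$ equal to $1$ near
$\bar X$. By the condition on $T$, there are $\eps>0$ and
$\chi\in C_0^\infty(-T,T)$, equal to $1$ near $0$, such that
\[
 \Phi\leq\vp_--2\eps\quad\text{on }\supp\chi'\times\Omega .
\]
By \eqref{eq:w}, the function $y=\chi\zeta\,\pa_t^4w$ satisfies
\begin{equation}\label{eq:Py}
 Py=-\chi m\,\pa_t^6\tilde p+\kappa\zeta[\pa_t^2,\chi]\pa_t^4w
 -\chi[\Delta,\zeta]\pa_t^4w .
\end{equation}

\emph{The Lipschitz estimate.} Let $N\geq k$. Then $y(0)=E_2$, and
$\pa_t^6\tilde p$ is bounded. The energy estimate bounds $\pa_t^4w$ in
$H^1((-T,T)\times\Rm^n)$ by $C(\|E_2\|_{H^1}+\|m\|_{L^2})$. The last term
of \eqref{eq:Py} is supported outside $\bar X$, so it is controlled by the
data. Since $\Phi\leq\vp$, estimate \eqref{eq:hyp} gives
\[
 \tau\|E_2\|_\tau+\|\nabla E_2\|_\tau\leq C\|m\|_\tau
 +Ce^{\tau(\vp_--2\eps)}\big(\|E_2\|_{H^1}+\|m\|_{L^2}\big)
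 +Ce^{\tau\vp_+}\|w\|_{H^5(\Sigma_T)} .
\]
By \eqref{eq:struct} with $e=E$, we have
$\|m\|_\tau\leq C\tau^{1/2}\|E_2\|_\tau$. For $\tau$ large, the first two
terms on the right are therefore absorbed. Fixing $\tau$, we get
$\|E_2\|_{L^2}\leq C\|w\|_{H^5(\Sigma_T)}$, and \eqref{eq:E2} concludes the
argument.

\emph{The H\"older estimate.} For general $N$, a singular wave leaves
$\pa X$ at $t=0$. We regularize it in time and use the fact that it reaches
$U$ only after a delay. Let $\cD=\|w\|_{L^2(\Sigma_T)}$, which we may
assume finite.

By finite speed of propagation, there is $t_0>0$, uniform on $\cM$, such
that $p$ and $\tilde p$ are smooth on $[-2t_0,2t_0]\times\bar U$. Each of
their derivatives is bounded there in terms of finitely many derivatives of
$\theta$ and $\tilde\theta$. Decrease $\eps$ so that $\Phi\leq\vp-\eps$
for $|t|\geq t_0$. Set
\[
 h=e^{-\eps\tau/k},\qquad\text{and fix an integer }\
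 L\geq k(\vp_+-\vp_-+\eps)/\eps .
\]
Let $\eta\in C_0^\infty(-1,1)$ be even, with integral $1$ and with
vanishing moments of orders $1,\dots,L$. A superscript $h$ denotes
convolution in $t$ with $h^{-1}\eta(t/h)$. From here on, constants may
depend on $\|\tilde\theta\|_{C^{k'}}$, where $k'$ is determined by $L$ and
$n$. Note that $\lambda$, $\eps$ and $L$ do not depend on this norm.

The function
$\tilde p^h=\cos(t\sqrt{-\tilde A})\,\hat\eta(h\sqrt{-\tilde A})\tilde F$
is smooth, and so is $p^h$. Equations \eqref{eq:w} and \eqref{eq:Py} hold
for $w^h$ and $\tilde p^h$. For $\tau$ large we have the following bounds.
\begin{itemize}
\item[(a)] By \eqref{eq:reg}, the $H^{k-j}$ norms of $\pa_t^jp^h(t)$ and
$\pa_t^j\tilde p^h(t)$ are at most $Ch^{-k}=Ce^{\eps\tau}$. Thus
$|\pa_t^6\tilde p^h|\leq Ce^{\eps\tau}$ everywhere, while
$|\pa_t^6\tilde p^h|\leq C$ on $[-t_0,t_0]\times K$. It follows that
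$e^{\tau\Phi}|m\,\pa_t^6\tilde p^h|\leq Ce^{\tau\vp}|m|$.
\item[(b)] On $\{0\}\times\bar U$, the derivatives of $p^h-p$ and of
$\tilde p^h-\tilde p$ of order at most four are $O(h^L)$. Moreover,
$h^Le^{\tau\vp_+}\leq e^{\tau(\vp_--\eps)}$.
\item[(c)] For $t\in\supp\chi$, we have
$\|\pa_t^jw^h(t)\|_{L^2(\Rm^n\setminus X)}\leq Ch^{-j}\cD$. Since
$\Delta w^h=\pa_t^2w^h$ outside $\bar X$, interior elliptic regularity
gives $\|[\Delta,\zeta]\pa_t^jw^h(t)\|_{L^2}\leq Ce^{\eps\tau}\cD$ for
$j\leq4$.
\end{itemize}
Let $e_r=\zeta\,\pa_t^{2r}w^h(0)$ and
$\mathcal R=e^{\tau(\vp_--\eps)}+e^{\tau(\vp_++\eps)}\cD$. From
\eqref{eq:hyp}, (a) and (c), we obtain
\[
 \tau\|e_2\|_\tau\leq C\|m\|_\tau+C\mathcal R .
\]
Since $\Delta w^h=m\,\pa_t^2p^h+\tilde\kappa\,\pa_t^2w^h$, we also have
\[
 \Delta e_r-mF_{r+1}-\tilde\kappa e_{r+1}
 =[\Delta,\zeta]\pa_t^{2r}w^h(0)+m\,\pa_t^{2r+2}(p^h-p)(0).
\]
By (b) and (c), it follows that $\|\varrho\|_\tau\leq C\mathcal R$. Insert
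both bounds in \eqref{eq:struct} and absorb $\tau^{-1}\|m\|_\tau$. With
\eqref{eq:cE}, this yields
\[
 \cE\leq C\tau^{\frac12}
 \big(e^{-\eps\tau}+e^{\tau(\vp_+-\vp_-+\eps)}\cD\big)
 \qquad\text{for all large }\tau .
\]
If $\cD=0$, let $\tau\to\infty$. If $\cD$ is small, choose $\tau$ so that
the two terms are equal. We obtain $\cE\leq C\cD^\alpha$ for any
$0<\alpha<\eps/(\vp_+-\vp_-+2\eps)$. For the remaining values of $\cD$ the
estimate holds because $\cE$ is bounded on $\cM$.
\end{proof}

\subsection{ISAD with a non-trapping speed}
\label{sec:nontrap}

When $c$ is smooth and non-trapping, there are $T_0$ and $C$ such that
\begin{equation}\label{eq:obs}
 \|f\|_{H^1(X)}\leq C\|\cos(t\sqrt{-A})f\|_{H^1(\Sigma_{T_0})},
 \qquad f\in H_0^1(X).
\end{equation}
This is the stability of the problem with known speed. It follows from the
Neumann series in \cite[Theorem 1]{SU09} and the continuity of time
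reversal \cite{LLT86}. We combine it with sections \ref{sec:uniq} and
\ref{sec:struct} in a compactness argument.

\begin{theorem}\label{thm:nontrapS}
Theorem \ref{thm:nontrap} holds with $\cE$ in place of
$\|\theta-\tilde\theta\|$.
\end{theorem}

\begin{proof}
If not, then for each integer $\nu$ there is $\theta_\nu\in\cM$, with error
$\cE_\nu>0$, such that
\begin{equation}\label{eq:contra}
 \sum_{j\leq\nu}\|\Lambda_\theta g_j-\Lambda_{\theta_\nu}g_j\|
 _{H^5(\Sigma_\nu)}\leq\cE_\nu/\nu .
\end{equation}
Pass to a subsequence along which $\theta_\nu$ converges in
$C^{k-1}(\bar X)$ to a medium $\theta_\infty$, and
$m_\nu=(\kappa-\kappa_\nu)/\cE_\nu$ converges weakly in $L^2$ to a function
$m$ supported in $K$.

For each illumination, the pressures $p_\nu$ are bounded in $C^8$. They
therefore converge in $C^7_{\rm loc}$ to the pressure of $\theta_\infty$.
Since $\cE_\nu$ is bounded, \eqref{eq:contra} and density give
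$\Lambda_{\theta_\infty}=\Lambda_\theta$. By Theorem \ref{thm:uniqS}, the
limit of $p_\nu$ is $p$.

Fix $j$, consider the illumination $g_j$, and set $f=f_{g_j}$ and
$w_\nu=(p-p_\nu)/\cE_\nu$. For $r=0$ and $r=2$, write
\[
 \pa_t^{2r}w_\nu=\cos(t\sqrt{-A})e_{r,\nu}+y_{r,\nu},\qquad
 e_{r,\nu}=\pa_t^{2r}w_\nu(0)\in H_0^1(X).
\]
Here $y_{r,\nu}$ has zero Cauchy data, and
$Py_{r,\nu}=-m_\nu\pa_t^{2r+2}p_\nu$. For every $T$, these sources converge
weakly in $H^1(0,T;L^2)$ to $-m\,\pa_t^{2r+2}p$. The solution operator is
bounded from that space to $H^2((0,T)\times\Rm^n)$, and the trace is
compact from the latter to $H^1(\Sigma_T)$. So the traces of $y_{r,\nu}$
converge strongly in $H^1(\Sigma_T)$. By \eqref{eq:contra} and
\eqref{eq:obs}, $e_{r,\nu}$ converges strongly in $H_0^1(X)$ to a limit
$e_r$. Moreover, $e_r=0$ if $m=0$.

We now show that $m=0$. The limit $w$ of $w_\nu$ satisfies
\[
 Pw=-m\,\pa_t^2p,\qquad w(0)=e_0,\quad\pa_tw(0)=0,\qquad
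 w=0\ \text{ on }\Sigma_\infty,
\]
and its $H^1$ norm grows at most polynomially in $t$. Its Laplace transform
at $s>0$ is $sW(-s^2)$, where
\[
 W(z)=R(z)\big(\kappa e_0+mf+z\,mR(z)\kappa f\big).
\]
As in the proof of Theorem \ref{thm:uniqS}, $W(z)$ vanishes outside
$\bar X$ for $z<0$, and hence for all $z\notin[0,\infty)$. Let
$z\to1\pm i0$. By interior regularity, $R(z)\kappa f$ converges uniformly
on $K$. Thus $W(z)$ has limits $W^\pm\in H^2$, supported in $\bar X$, and
\[
 (\Delta+\kappa)(W^--W^+)=m\,S(\kappa f_{g_j}).
\]
This holds for every $j$. Proposition \ref{prop:key}, with
$\kappa'=\kappa$, gives $m=0$.

Consequently $e_{2,\nu}\to0$ for every $j$. By Lemma \ref{lem:complete},
some tuple $(g_1,\dots,g_J)$ is complete. For this tuple we have shown that
$\|E_2\|_{L^2}/\cE_\nu\to0$, which contradicts \eqref{eq:E2}.
\end{proof}

\section{Inverse Diffusion with Acoustic Data (IDAD)}
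\label{sec:idad}

To pass from $(\mu,q)$ to $(D,\sigma_a)$ we use, as in \cite{BU10}, the
relations
\[
 -(\Delta+q)\sqrt D=\mu,\qquad\sigma_a=\mu\sqrt D .
\]

\begin{proof}[Proof of Theorems \ref{thm:uniq}, \ref{thm:convex} and
\ref{thm:nontrap}]
When $D=\tilde D$ on $\pa X$, the function $y=\sqrt D-\sqrt{\tilde D}$
belongs to $H_0^1(X)$ and solves
\[
 -(\Delta+q)y=\mu-\tilde\mu+(q-\tilde q)\sqrt{\tilde D}.
\]
The operator $\Delta+q$ is an isomorphism from $H_0^1(X)$ to $H^{-1}(X)$.
Theorem \ref{thm:uniq} thus follows from Theorem \ref{thm:uniqS}.

For $\tilde\theta\in\cM$, the same equation gives $\|y\|_{H^1}\leq C\cE$,
and hence $\|\theta-\tilde\theta\|\leq C\cE$. Theorem \ref{thm:convex} now
follows from Theorem \ref{thm:convexS} and Lemma \ref{lem:complete}.
Theorem \ref{thm:nontrap} follows from Theorem \ref{thm:nontrapS}.
\end{proof}

It remains to treat locally homogeneous media. Where $\mu$ and $c^2q$ are
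constant, every initial pressure solves $Af=-c^2qf$. We perturb the medium
in a way that preserves this relation.

\begin{proof}[Proof of Theorem \ref{thm:instab}]
Take a non-zero $\chi\in C_0^\infty(B_0)$ and let
$h_\nu=e^{-\nu}\chi\cos(\nu x_1)$. In $B_0$, where $q=-\sigma_a/D$ is a
negative constant, define $\theta_\nu$ by
\[
 \sqrt{D_\nu}=\sqrt D+h_\nu,\qquad
 \sigma_{a,\nu}=\mu\sqrt{D_\nu},\qquad
 \kappa_\nu=\kappa\,q_\nu/q .
\]
Outside $B_0$, let $\theta_\nu=\theta$. For $\nu$ large these are smooth
media, and they converge to $\theta$ in $C^\infty$. We have $\mu_\nu=\mu$
and, in $B_0$,
\[
 q-q_\nu=\frac{\Delta h_\nu+qh_\nu}{\sqrt D+h_\nu},\qquad
 \kappa-\kappa_\nu=\frac\kappa q\,(q-q_\nu).
\]
Thus $\eps_\nu=\|c-c_\nu\|_{L^2}$ is comparable to $\nu^2e^{-\nu}$. Both
$(q-q_\nu)/\eps_\nu$ and $(\kappa-\kappa_\nu)/\eps_\nu$ tend weakly to zero
in $L^2$.

Fix $g$ and $T$, and drop the index $g$. The difference $v-v_\nu$ vanishes
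on $\pa X$ and solves $(\Delta+q)(v-v_\nu)=-(q-q_\nu)v_\nu$. Hence
$(v-v_\nu)/\eps_\nu$ tends weakly to zero in $H^2(X)$. It is also bounded
in $C^\infty$ on compact subsets of $\bar X\setminus\supp\chi$.

Let $E_r=A^rf-A_\nu^rf_\nu$, so that $E_0=\mu(v-v_\nu)$. Since
$c_\nu^2q_\nu=c^2q$, we have
\[
 E_r=(-c^2q)^rE_0\ \text{ in }B_0,\qquad
 E_r=A^rE_0\ \text{ outside }\supp\chi .
\]
It follows that $E_r/\eps_\nu$ is bounded in $H^1(\Rm^n)$ for $2r\leq s+1$.
Moreover, $f_\nu$ is bounded in $H^N(\Rm^n)$, so that $\pa_t^jp_\nu$ is
uniformly bounded for $j\leq s+3$.

Set $w_\nu=(p-p_\nu)/\eps_\nu$ and apply the energy estimate to the even
time derivatives of \eqref{eq:w}. We find that $\pa_t^jw_\nu$ is bounded in
$L^2(0,T;H^1)$ for $j\leq s$, and in $L^2(0,T;L^2)$ for $j=s+1$. Outside
$\supp\chi$ we have $\Delta w_\nu=\kappa\,\pa_t^2w_\nu$. By interior
elliptic regularity, $w_\nu$ is therefore bounded in
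$H^{s+1}((0,T)\times V)$ for a neighborhood $V$ of $\pa X$. Its traces form
a relatively compact set in $H^s(\Sigma_T)$.

Finally, the initial value and the source of $w_\nu$ tend weakly to zero,
and so does $w_\nu$. Its traces thus tend to zero in $H^s(\Sigma_T)$.
\end{proof}

\end{document}
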